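\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\numberwithin{equation}{section}

\begin{document}

\title[Hypersurfaces with constant scalar curvature]{Hypersurfaces with constant scalar curvature in spheres and a problem of Q.-M. Cheng}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m\geq 4$ we construct embeddings of $\mathbb{S}^1\times\mathbb{S}^1\times\mathbb{S}^{m-2}$ in $\mathbb{S}^{m+1}$ with constant scalar curvature and uniformly bounded shape operator. They give a negative answer, in all these dimensions, to the pinching problem for hypersurfaces with constant scalar curvature posed by Q.-M. Cheng.
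\end{abstract}

\maketitle

\section{Introduction}

The characterization of hypersurfaces in spheres by a bound on their shape operator $A$ began in $1968$, when J. Simons \cite{JS} showed that a compact minimal hypersurface $M^m$ in $\mathbb{S}^{m+1}$ with $|A|^2\leq m$ either is totally geodesic or has $|A|^2=m$. In the second case $M$ is a minimal product of two spheres, as proved by H. B. Lawson \cite{La} in $1969$ and by S. S. Chern, M. do Carmo, and S. Kobayashi \cite{CdCK} in $1970$.

In $1977$, S.-Y. Cheng and S.-T. Yau \cite{CY} turned to compact hypersurfaces with constant scalar curvature $s$. Their method rests on the formula
\begin{equation}\label{eq:CY}
\int_M\Big\{|\nabla A|^2-|\grad h|^2+\frac{1}{2}\sum_{i,j=1}^mR_{ijij}(\lambda_i-\lambda_j)^2\Big\}=0,
\end{equation}
where $h=\trace A$, $\lambda_i$ are the principal curvatures, and $R_{ijij}$ are the sectional curvatures of the principal planes. It also uses the inequality $|\nabla A|^2\geq|\grad h|^2$, which holds when $s\geq m(m-1)$. In $1996$, H. Li \cite{Li} obtained in this way a sharp pinching theorem. If $m\geq 3$, $s\geq m(m-1)$, and
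\begin{equation}\label{eq:pinching}
|A|^2\leq(m-1)\frac{m(r-1)+2}{m-2}+\frac{m-2}{m(r-1)+2},\quad\text{where}\quad r=\frac{s}{m(m-1)},
\end{equation}
then $M$ is either totally umbilical or a product $\mathbb{S}^1(\sqrt{1-c^2})\times\mathbb{S}^{m-1}(c)$.

These products exist, and realize equality in \eqref{eq:pinching}, for every $s>(m-1)(m-2)$, i.e., for every $r>1-2/m$. In $2001$, Q.-M. Cheng asked whether the pinching theorem holds in this whole range.

\begin{problem}[\cite{C1,C2}]\label{pb}
Let $M^m$ be a complete hypersurface in $\mathbb{S}^{m+1}$ with constant scalar curvature $s>(m-1)(m-2)$ which satisfies \eqref{eq:pinching}. Is $M$ either totally umbilical or a product $\mathbb{S}^1(\sqrt{1-c^2})\times\mathbb{S}^{m-1}(c)$?
\end{problem}

The value $s=m(m-2)$ is special. There, \eqref{eq:pinching} says that $M$ is minimal with $|A|^2=m$, so this case is covered by \cite{CdCK,La}, and all the minimal products of two spheres have to be added to the list. The question concerns the remaining values of $s<m(m-1)$.

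The partial answers known to us are affirmative. Q.-M. Cheng \cite{C2} treated compact hypersurfaces with infinite fundamental group and $s\geq m(m-2)$. Q.-M. Cheng, S. Shu, and Y. J. Suh \cite{CSS} treated, in the whole range $s>(m-1)(m-2)$, compact hypersurfaces with nowhere zero mean curvature and two distinct principal curvatures, one of them simple.

We show that the answer to Problem \ref{pb} is negative in every dimension $m\geq 4$, for a whole interval of values of $s$, even when $M$ is compact and embedded and \eqref{eq:pinching} is strict everywhere. In Section $2$ we rewrite the pinching condition and compute the curvature of $O(2)\times O(m-1)$-invariant hypersurfaces. In Section $3$ we find explicit counterexamples, for even $m\geq 6$, in a classical isoparametric family. Section $4$ contains the main result. For all $m\geq 4$, we construct embedded hypersurfaces $\mathbb{S}^1\times\mathbb{S}^1\times\mathbb{S}^{m-2}$ with constant scalar curvature whose shape operators stay bounded as $s$ decreases to $(m-1)(m-2)$, while the right hand side of \eqref{eq:pinching} tends to infinity. Our results do not decide the case $m=3$, nor the problem restricted to $s>m(m-2)$.

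The reduction to a curve in the orbit space goes back to W.-Y. Hsiang and H. B. Lawson \cite{HL} and, for rotational hypersurfaces with constant scalar curvature, to M. L. Leite \cite{Le}. We close the curve by shooting from a line of symmetry, as S. B. Angenent \cite{An} did for self-shrinkers and A. Carlotto and M. B. Schulz \cite{CS} for minimal hypersurfaces. Unlike those equations, ours becomes singular inside the phase space. We handle this by a change of parameter and an exit set argument in the spirit of T. Wa\.zewski \cite{W}.

\noindent {\bf Conventions.} All hypersurfaces are smooth, connected, and have no boundary. The sphere $\mathbb{S}^{m+1}$ has radius $1$, and neither $s$ nor $h$ is normalized.

\section{Preliminaries}

The Gauss equation of a hypersurface $M^m$ in $\mathbb{S}^{m+1}$, $m\geq 3$, gives $s=m(m-1)+h^2-|A|^2$. If we define the number $a$ by
$$
s=(m-2)(m-1+a),
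$$
then this equation becomes
\begin{equation}\label{eq:Gauss}
|A|^2-h^2=2(m-1)-(m-2)a.
\end{equation}
The range of Problem \ref{pb} is $a>0$, and $s=m(m-2)$ corresponds to $a=1$.

\begin{lemma}\label{l:pinching}
If $a>0$, then \eqref{eq:pinching} is equivalent to each of the inequalities
$$
|A|^2\leq a+\frac{m-1}{a}\quad\text{and}\quad h^2\leq\frac{(m-1)(1-a)^2}{a}.
$$
The same is true for the strict inequalities.
\end{lemma}

\begin{proof} The first form follows from $m(r-1)+2=(m-2)a/(m-1)$, and the second one from the first and \eqref{eq:Gauss}.
\end{proof}

We now describe the invariant hypersurfaces. Let $q=m-2$ and consider, in $\mathbb{S}^2$, the open lune $\mathcal{L}$ of points
$$
(x,y,z)=(\cos v\sin u,\cos v\cos u,\sin v),\quad 0<u<\frac{\pi}{2},\quad|v|<\frac{\pi}{2},
$$
with the orthonormal frame field
$$
E_1=(\cos u,-\sin u,0),\quad E_2=(-\sin v\sin u,-\sin v\cos u,\cos v).
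$$
For a curve $\gamma$ in $\mathcal{L}$ parametrized by arc length $\sigma$, write $\gamma'=-\sin\theta\,E_1+\cos\theta\,E_2$, so that
$$
u'=-\frac{\sin\theta}{\cos v},\quad v'=\cos\theta,
$$
and let $\nu=(\nu_1,\nu_2,\nu_3)=\cos\theta\,E_1+\sin\theta\,E_2$ be its unit normal. The curve generates the hypersurface $M_\gamma$ of $\mathbb{S}^{m+1}\subset\mathbb{R}^2\times\mathbb{R}^{q+1}\times\mathbb{R}$ given by
$$
\phi(\sigma,\xi,\omega)=(x(\sigma)\xi,\,y(\sigma)\omega,\,z(\sigma)),\quad\xi\in\mathbb{S}^1,\quad\omega\in\mathbb{S}^q.
$$
When $\gamma$ is a simple closed curve, $M_\gamma$ is embedded and diffeomorphic to $\mathbb{S}^1\times\mathbb{S}^1\times\mathbb{S}^q$.

Throughout the paper we use the following functions of $(u,v,\theta)$:
\begin{gather*}
t=\tan u,\quad X=\frac{\cos\theta}{\cos v},\quad Y=\sin\theta\tan v,\quad\alpha=\frac{X}{t}-Y,\quad\beta=-Xt-Y,\\
w=-(\alpha+q\beta)=X\Big(qt-\frac{1}{t}\Big)+(q+1)Y.
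\end{gather*}
A direct differentiation gives
\begin{equation}\label{eq:wtheta}
\cos\theta\,\frac{\partial w}{\partial\theta}+w\sin\theta=(q+1)\tan v.
\end{equation}

\begin{lemma}\label{l:profile}
With a suitable orientation, the principal curvatures of $M_\gamma$ are $\kappa=\theta'-Y$, $\alpha$, and $\beta$, the last one counted $q$ times. Moreover,
\begin{enumerate}
\item $\nu_3'=\kappa z'$ and $\alpha'=(\kappa-\alpha)x'/x$$;$
\item $|A|^2-h^2=2\kappa w-2q\alpha\beta-q(q-1)\beta^2=2w(\kappa+q\beta)+q(q+1)\beta^2$.
\end{enumerate}
\end{lemma}

\begin{proof} We have $\partial_uE_1=-\cos v\,\gamma+\sin v\,E_2$, $\partial_vE_1=0$, $\partial_uE_2=-\sin v\,E_1$, and $\partial_vE_2=-\gamma$, from which $\nu'=(\theta'-Y)\gamma'$. The differential of the unit normal $(\nu_1\xi,\nu_2\omega,\nu_3)$ of $M_\gamma$ therefore has the eigenvalues $\kappa$, $\nu_1/x=\alpha$, and $\nu_2/y=\beta$. Property (1) follows from $\nu'=\kappa\gamma'$. The first equality in (2) is $|A|^2-h^2=-2\sum_{i<j}\lambda_i\lambda_j$, and for the second one we substitute $\alpha=-w-q\beta$.
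\end{proof}

\section{An isoparametric family and applications}

Let $m=2l+2$ with $l\geq 2$. K. Nomizu \cite{N} (see also \cite{CR}) described a family of compact embedded isoparametric hypersurfaces $M_\psi$ in $\mathbb{S}^{m+1}$, $\psi\in(0,\pi/4)$. Their principal curvatures are $\cot(\psi+j\pi/4)$, $j=0,1,2,3$, with multiplicities $l,1,l,1$, respectively.

\begin{proposition}\label{p:iso}
Let $m\geq 6$ be even and $a\in(0,1/5]$. Then one of the hypersurfaces $M_\psi$ has $s=(m-2)(m-1+a)$ and satisfies \eqref{eq:pinching} with strict inequality.
\end{proposition}

\begin{proof} In terms of $\tau=\cot 2\psi$, which takes all positive values, we have
$$
h=2l\tau-\frac{2}{\tau},\quad|A|^2=l(4\tau^2+2)+\frac{4}{\tau^2}+2,
$$
and then $s=(m-2)(m-4)(1+\tau^2)$. Choosing $\tau^2=(3+a)/(m-4)$, one obtains the required scalar curvature and
$$
h^2=\frac{(m+2+(m-2)a)^2}{(m-4)(3+a)}.
$$
By Lemma \ref{l:pinching}, it remains to check that
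$$
a\,(m+2+(m-2)a)^2<(m-1)(m-4)(3+a)(1-a)^2.
$$
On $(0,1)$ the left hand side increases with $a$ and the right hand side decreases, so it is enough to take $a=1/5$. The inequality then reads $55m^2-344m+240>0$, which is true for $m\geq 6$.
\end{proof}

\begin{remark}
For $m=6$ and $a=1/5$ we get $s=20.8$ and $|A|^2=21.3$, whereas the bound in \eqref{eq:pinching} is $25.2$.
\end{remark}

\section{A shooting argument and applications}

The examples of the previous section exist only in even dimensions, starting from six. We now allow any $m\geq 4$, i.e., $q\geq 2$, and consider a parameter
$$
\delta\in\Big[\frac{15}{8},2\Big].
$$
By Lemma \ref{l:profile}, the hypersurface $M_\gamma$ satisfies $|A|^2-h^2=(q+1)\delta$, and hence has constant scalar curvature, whenever $\gamma$ comes from a solution of
\begin{align}\label{system}
\begin{cases}
u'=-\sin\theta/\cos v\\
v'=\cos\theta\\
\theta'=\kappa+Y,
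\end{cases}
\quad\text{with}\quad\kappa=\frac{(q+1)(\delta-q\beta^2)}{2w}-q\beta.
\end{align}
We consider this system on the open set where $0<u<\pi/2$, $|v|<\pi/2$, and $w>0$. There we can also write
\begin{equation}\label{eq:G}
\kappa=\frac{G}{2w},\quad\text{with}\quad G=(q+1)\delta+2q\alpha\beta+q(q-1)\beta^2.
\end{equation}

Define $u_c\in(0,\pi/4)$ by $q\tan^2u_c=1$. We will follow the solutions with initial data
\begin{equation}\label{eq:initial}
(u,v,\theta)(0)=(u_0,0,0),\quad u_0\in(u_c,\pi/2),
\end{equation}
for which $w(0)>0$, and look for one that returns to $v=0$ with $\theta=\pi$. We also fix the constant
$$
k=\frac{4}{5}\sqrt{q},
$$
and note that $0\leq\tan v\leq 1/k$ implies
\begin{equation}\label{eq:height}
qY^2\leq\frac{25}{16}<\delta\quad\text{and}\quad X^2+Y^2\leq 1+\tan^2v\leq\frac{57}{32}<\delta.
\end{equation}

The first step is a pointwise estimate for the curvature of the profile.

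\begin{lemma}\label{l:curvature}
At any point where $w>0$, $0\leq\theta\leq\pi/2$, and $0\leq k\tan v\leq\sin\theta$, the following hold$:$
\begin{enumerate}
\item if $q\beta^2\geq 25/16$, then $w\geq(q\beta^2-1)/|\beta|$$;$
\item $\kappa>k$ and $\kappa\geq|\beta|/2$.
\end{enumerate}
\end{lemma}

\begin{proof} At such a point $X$ and $Y$ are non-negative and not both zero, so $|\beta|=-\beta=Xt+Y>0$.

The hypothesis in (1) means that $k|\beta|\geq 1$. It gives $\tan v\leq|\beta|\sin\theta$, and then $Y\leq|\beta|\sin^2\theta$ and $Xt\geq|\beta|\cos^2\theta$. If $X>0$, it follows that
$$
\alpha|\beta|=\frac{X^2|\beta|}{Xt}-Y|\beta|\leq 1+\tan^2v-|\beta|\sin\theta\tan v\leq 1.
$$
If $X=0$, then $\alpha\leq 0$. In both cases $w=q|\beta|-\alpha\geq q|\beta|-1/|\beta|$.

To prove (2), put $\mu=\sqrt{q}\,|\beta|$ and first assume that $\mu^2\leq\delta$. Since $-\alpha\leq Y\leq|\beta|$, we have $w\leq(q+1)|\beta|$, and therefore
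$$
\kappa\geq\frac{\delta-\mu^2}{2|\beta|}+q|\beta|=\sqrt{q}\,\frac{\delta+\mu^2}{2\mu}\geq\max\Big\{\sqrt{q\delta},\frac{q|\beta|}{2}\Big\}.
$$
If $\mu^2>\delta$, we use (1) and $q+1\leq 3q/2$ to get
$$
\kappa\geq q|\beta|\Big(1-\frac{3(\mu^2-\delta)}{4(\mu^2-1)}\Big)=\sqrt{q}\,\mu\Big(\frac{1}{4}+\frac{3(\delta-1)}{4(\mu^2-1)}\Big)\geq\sqrt{q}\Big(\frac{\mu}{4}+\frac{21}{32\mu}\Big).
$$
The last expression is at least $q|\beta|/4\geq|\beta|/2$, and also at least $\sqrt{21q/32}>k$.
\end{proof}

We use this estimate to control the first part of the curve.

\begin{lemma}\label{l:first}
The solution of \eqref{system} and \eqref{eq:initial} reaches $\theta=\pi/2$ at a first time $\sigma_1$. On $(0,\sigma_1]$ we have $0<k\tan v\leq\sin\theta$ and $\theta'>k$.
\end{lemma}

\begin{proof} By Lemma \ref{l:curvature}, $\kappa(0)>k$. Let $[0,\sigma_1)$ be the maximal interval on which the solution exists, $|\theta|<\pi/2$, and $\kappa>k$. On this interval $z'>0$ and $(\nu_3-kz)'=(\kappa-k)z'>0$. Since $\nu_3=\sin\theta\cos v$ and $z=\sin v$, we obtain $0<k\tan v<\sin\theta$ on $(0,\sigma_1)$. In particular $Y\geq 0$ and $\theta'>k$, so $\sigma_1$ is finite.

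The functions $u$, $v$, $\theta$ are monotone, and we mark limits at $\sigma_1$ by a star. We have $0<\tan v_*\leq 1/k$ and $0\leq u_*<u_0$.

Suppose that $u_*=0$. Then $\beta_*=-Y_*$ and, by \eqref{eq:height}, there is $\varepsilon>0$ such that, near $\sigma_1$,
$$
\kappa-\alpha=w+\frac{(q+1)(\delta-q\beta^2)}{2w}\geq\sqrt{2(q+1)(\delta-q\beta^2)}\geq\varepsilon.
$$
As $x=\cos v\sin u$ decreases to zero, Lemma \ref{l:profile} gives $\alpha'\leq\varepsilon(\log x)'$, and so $\alpha\to-\infty$. This contradicts $\alpha\geq-Y$. Hence $u_*>0$.

Next, suppose that $w_*=0$. The first part of Lemma \ref{l:curvature} forces $q\beta_*^2\leq 25/16<\delta$, and then $\theta'\to\infty$. From \eqref{eq:wtheta}, $\partial w/\partial\theta$ is positive at the limit point. Since $u'$ and $v'$ are bounded, it follows that $w'\to\infty$. This is impossible for a positive function tending to zero.

Thus the solution extends beyond $\sigma_1$, and $\kappa(\sigma_1)>k$ by Lemma \ref{l:curvature}. The maximality of $\sigma_1$ gives $\theta(\sigma_1)=\pi/2$.
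\end{proof}

Denote by $P_1=(u_1,v_1,\pi/2)$ the point reached at the time $\sigma_1$. It depends continuously on $(u_0,\delta)$, because $\theta'(\sigma_1)>0$.

Beyond $P_1$ the solution may reach $w=0$ or $u=0$. For this reason we multiply the right hand sides of \eqref{system} by
$$
\rho=tw=X(qt^2-1)+(q+1)Yt
$$
and obtain
\begin{align}\label{system2}
\begin{cases}
\dot u=-\rho\sin\theta/\cos v\\
\dot v=\rho\cos\theta\\
\dot\theta=\frac{1}{2}(q+1)t(\delta-q\beta^2)+\rho(Y-q\beta).
\end{cases}
\end{align}
This system is analytic on the whole set $|u|<\pi/2$, $|v|<\pi/2$. Where $u>0$ and $\rho>0$, its oriented orbits are those of \eqref{system}. It has the two invariant lines
$$
\ell_c=\{u=u_c,\ v=0\}\quad\text{and}\quad\ell_0=\{u=0,\ \theta=\pi\}.
$$
Indeed, $\rho=0$ on $\ell_c$, and all points of $\ell_0$ are stationary. By uniqueness, our orbits do not meet these lines.

Immediately after $P_1$, the orbit enters the open set
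$$
\Omega=\Big\{(u,v,\theta)\ \Big|\ 0<u<\frac{\pi}{2},\ 0<v<\frac{\pi}{2},\ \frac{\pi}{2}<\theta<\pi,\ \rho>0\Big\}.
$$
As long as it stays there, $u$ and $v$ decrease. In particular, \eqref{eq:height} remains valid.

\begin{lemma}\label{l:exit}
The orbit of \eqref{system2} returns to $\partial\Omega$ in finite time, and its first return point $P$ is of exactly one of the following types$:$
\begin{enumerate}
\item[(I)] $\theta<\pi$, $\rho>0$, and $uv=0$$;$
\item[(II)] $u>0$, $v>0$, and either $\rho=0$ or $\theta=\pi$$;$
\item[(III)] $u>0$, $v=0$, $\theta=\pi$, and $\rho>0$.
\end{enumerate}
The point $P$ and the return time depend continuously on $(u_0,\delta)$. The pairs $(u_0,\delta)$ of type \textup{(I)}, and those of type \textup{(II)}, form open subsets of $(u_c,\pi/2)\times[15/8,2]$.
\end{lemma}

\begin{proof} We first show that the orbit cannot approach $\theta=\pi/2$ again. It is enough to check that $\kappa>0$ at its points in $\Omega$ with $\theta\leq 2\pi/3$. At such a point $X^2\leq 1/2$, by \eqref{eq:height}, and $\beta=|X|t-Y$. If $\beta\leq 0$, then $q\beta^2\leq qY^2<\delta$, and $\kappa>0$ by \eqref{system}. If $\beta>0$, then $-\alpha\beta=(|X|/t+Y)\beta\leq X^2+Y\beta$, and therefore
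$$
G\geq(q+1)\delta-2qX^2-2qY\beta+q(q-1)\beta^2\geq(q+1)\delta-q-\frac{qY^2}{q-1}>0.
$$

Next, consider a point in the closure of this part of the orbit at which $\theta>\pi/2$ and $\rho=0$. Here $u>0$, since $\rho=-X>0$ when $u=0$. Then $w=0$, i.e., $q\beta=-\alpha>0$, and the identity $(\alpha+Y)(\beta+Y)=-X^2$ gives
$$
q\beta^2=X^2+Y^2-(q-1)Y\beta\leq X^2+Y^2<\delta.
$$
Using also \eqref{eq:wtheta}, we find that, at this point,
\begin{equation}\label{eq:rho0}
\dot u=\dot v=0,\quad\dot\theta>0,\quad\text{and}\quad\dot\rho=\frac{(q+1)t\tan v}{\cos\theta}\,\dot\theta.
\end{equation}

Assume that the orbit stays in $\Omega$ forever. Then it has a non-empty, compact, invariant $\omega$-limit set, on which $\theta>\pi/2$ and $v$ is constant. Hence $\rho=0$ on this set, and \eqref{eq:rho0} shows that $\dot\theta$ has a positive lower bound there. This contradicts $\theta\leq\pi$. So $P$ exists, and $\theta>\pi/2$ at $P$.

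If $u=0$ at $P$, then $\rho>0$, and $\theta<\pi$ because $P\notin\ell_0$, so $P$ is of type (I). If $u>0$ and $v=0$, then $\rho=X(qt^2-1)\neq 0$ because $P\notin\ell_c$, so $P$ is of type (I) or (III). In the remaining case $P$ is of type (II).

We claim that the orbit leaves $\overline{\Omega}$ immediately after $P$. For types (I) and (III), the coordinate $u$ or $v$ that vanishes at $P$ has negative derivative. For type (II) with $\rho=0$, we have $\dot\rho<0$ by \eqref{eq:rho0}. For type (II) with $\rho>0$ and $\theta=\pi$, we can use \eqref{system}, and we only have to exclude the possibility that $\theta'=0$ at $P$. On the plane $\theta=\pi$ we have $Y=0$, $u'=0$, $v'=-1$, and, from \eqref{eq:G},
$$
\theta'=\frac{G}{2w},\quad G=(q+1)\delta-\frac{q\,(2-(q-1)t^2)}{\cos^2v}.
$$
If $\theta'=0$ at $P$, then $G=0$ there, and
$$
\theta''=-\frac{1}{2w}\frac{\partial G}{\partial v}=\frac{(q+1)\delta\tan v}{w}>0.
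$$
This would mean that $\theta>\pi$ just before $P$, and the claim is proved.

The claim and the continuous dependence of solutions on the data imply the continuity of the return time and of $P$. Finally, among the three types, (I) is singled out by the open conditions $\theta<\pi$ and $\rho>0$, and (II) by the open conditions $u>0$ and $v>0$.
\end{proof}

The last lemma determines the type at both ends of the interval of initial data.

\begin{lemma}\label{l:ends}
There exists $\varepsilon_0>0$, depending only on $m$, such that $(u_0,\delta)$ is of type \textup{(I)} when $u_0<u_c+\varepsilon_0$, and of type \textup{(II)} when $u_0>\pi/2-\varepsilon_0$.
\end{lemma}

\begin{proof} All limits and error terms below are uniform in $\delta$.

First let $u_0=u_c+\varepsilon$ with $\varepsilon>0$ small. On $\ell_c$ we have $q\beta^2=\cos^2\theta$, and hence $\dot\theta>0$. The orbit of \eqref{system2} can therefore be parametrized by $\theta\in[0,\pi]$, and
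$$
u=u_c+\varepsilon U+O(\varepsilon^2),\quad v=\varepsilon V+O(\varepsilon^2),\quad w=\varepsilon(q+1)W+O(\varepsilon^2),
$$
where $W=2U\cos\theta+V\sin\theta$ and
$$
U_\theta=-\frac{2W\sin\theta}{\delta-\cos^2\theta},\quad V_\theta=\frac{2W\cos\theta}{\delta-\cos^2\theta},\quad U(0)=1,\quad V(0)=0.
$$
The function $p=U\cos\theta+V\sin\theta$ satisfies
$$
p_\theta=-U\sin\theta+V\cos\theta,\quad p_{\theta\theta}+p=\frac{2W}{\delta-\cos^2\theta},
$$
and $W=(1+\cos^2\theta)p-p_\theta\sin\theta\cos\theta$. It follows that
$$
\big((\delta-\cos^2\theta)p_\theta\big)_\theta=(2-\delta+3\cos^2\theta)p,\quad p(0)=1,\quad p_\theta(0)=0.
$$
Since $1<\delta\leq 2$, both $p$ and $p_\theta$ are positive on $(0,\pi]$. Thus $W>0$ on $[\pi/2,\pi]$ and $V(\pi)=-p_\theta(\pi)<0$. For small $\varepsilon$, we conclude that $u$ and $\rho$ are positive for $\theta\in[\pi/2,\pi]$, while $v<0$ at $\theta=\pi$. The type is then (I).

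Now assume that there is a sequence of pairs $(u_0,\delta)$ of type (I) or (III) with $\varepsilon=\cos u_0\to 0$. On $[0,\sigma_1]$, Lemma \ref{l:curvature} gives $\theta'\geq|\beta|/2\geq Xt/2$, and then
$$
(\cos^2\theta\cos u)'=\sin\theta\cos\theta\cos u\,(Xt-2\theta')\leq 0.
$$
Hence
\begin{equation}\label{eq:decay}
\cos^2\theta\cos u\leq\varepsilon\quad\text{on}\quad[0,\sigma_1].
$$
At each point of this interval either $\cos\theta\leq\varepsilon^{1/4}$ or $\cos u\leq\varepsilon^{1/2}$. Since
$$
\frac{dv}{d\theta}=\frac{\cos\theta}{\theta'}\leq\min\Big\{\frac{\cos\theta}{k},\frac{2}{t}\Big\},
$$
we obtain $v_1\to 0$. As $v\leq v_1$ on the whole arc up to $P$, $Y\to 0$ uniformly on this arc.

At a point of type (I) or (III) we have $u<u_c$, because either $u=0$, or $v=0$ and $\rho=X(qt^2-1)>0$ with $X<0$. So the arc crosses the strip $\pi/4\leq u\leq\pi/3$. In this strip $X\to 0$ uniformly. Before $P_1$ this follows from \eqref{eq:decay}. After $P_1$ it follows from $w>0$, which gives
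$$
|X|\leq|X|\Big(qt-\frac{1}{t}\Big)<(q+1)Y.
$$
Therefore $w\to 0$ and $\beta\to 0$ in the strip, and \eqref{system} shows that $\theta'\to\infty$ uniformly there. But the length of this part of the curve is at least $(\pi/12)\cos v_1$, while $0\leq\theta\leq\pi$. This contradiction ends the proof.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For every $m\geq 4$ there is a constant $C_m>0$ with the following property. For each $a\in[0,1/8]$, there exists a compact embedded hypersurface in $\mathbb{S}^{m+1}$, diffeomorphic to $\mathbb{S}^1\times\mathbb{S}^1\times\mathbb{S}^{m-2}$, with constant scalar curvature $s=(m-2)(m-1+a)$ and $|A|^2\leq C_m$.
\end{theorem}

\begin{proof} Take $\delta=2-qa/(q+1)$, which belongs to $[15/8,2]$. By Lemmas \ref{l:exit} and \ref{l:ends}, the values of $u_0$ of types (I) and (II) form two disjoint, non-empty, open subsets of the interval $(u_c,\pi/2)$. Hence some $u_0$ is of type (III). The corresponding solution of \eqref{system} is defined on an interval $[0,L]$, with $v(L)=0$ and $\theta(L)=\pi$. On $(0,L)$ we have $v>0$ and $u'<0$.

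System \eqref{system} is invariant under $(\sigma,u,v,\theta)\mapsto(-\sigma,u,-v,-\theta)$, so the solution extends to $[-L,L]$ by this symmetry. Its values at $-L$ and $L$ differ only by $2\pi$ in $\theta$. It follows that $\gamma$ is a smooth closed curve in $\mathcal{L}$. It is simple, since its two halves are graphs over $u$ lying on opposite sides of $v=0$. Therefore $M_\gamma$ is an embedded $\mathbb{S}^1\times\mathbb{S}^1\times\mathbb{S}^{m-2}$, with
$$
|A|^2-h^2=(q+1)\delta=2(m-1)-(m-2)a.
$$
By \eqref{eq:Gauss}, it has the required scalar curvature.

It remains to bound $|A|$. The set of all pairs $(u_0,\delta)$ of type (III) is closed, by Lemma \ref{l:exit}, and keeps away from $u_0=u_c$ and $u_0=\pi/2$, by Lemma \ref{l:ends}. It is therefore compact. Since the return time is continuous, the corresponding arcs, with their end points, fill a compact subset of the domain of \eqref{system}. On this subset $\kappa$, $\alpha$, and $\beta$ are bounded, uniformly in $\delta$, and so is $|A|^2=\kappa^2+\alpha^2+q\beta^2$.
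\end{proof}

The answer to Problem \ref{pb} follows.

\begin{corollary}\label{cor:main}
For every $m\geq 4$ there exists $\varepsilon_m>0$ such that each number $s$ with
$$
(m-1)(m-2)<s\leq(m-1)(m-2)+\varepsilon_m
$$
is the constant scalar curvature of a compact embedded hypersurface in $\mathbb{S}^{m+1}$ which satisfies \eqref{eq:pinching} strictly at every point, and is neither totally umbilical nor a product of two spheres.
\end{corollary}

\begin{proof} Let $0<a\leq a_m=\min\{1/8,(m-1)/C_m\}$. The hypersurface in Theorem \ref{thm:main} satisfies $|A|^2\leq C_m<a+(m-1)/a$, which is the strict form of \eqref{eq:pinching}, by Lemma \ref{l:pinching}. Its fundamental group is $\mathbb{Z}^2$, so it is not even homeomorphic to a sphere or to a product of two spheres. We take $\varepsilon_m=(m-2)a_m$.
\end{proof}

\begin{remark}
In \cite{C2} it is proved that a compact hypersurface with infinite fundamental group, $s\geq m(m-2)$, and satisfying \eqref{eq:pinching} is a product $\mathbb{S}^1(\sqrt{1-c^2})\times\mathbb{S}^{m-1}(c)$. Our examples show that, for $m\geq 4$, the condition on $s$ cannot be weakened to $s>(m-1)(m-2)$, even when $s$ is constant.
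\end{remark}

\begin{remark}
The construction has no analogue for $m=3$, since the three-dimensional torus carries no metric of positive scalar curvature (see \cite{SY}).
\end{remark}

\section*{Open problems}

All the counterexamples above have $s<m(m-2)$. This leaves the following form of Problem \ref{pb}, which lies just below the range of the theorem in \cite{Li}.

\vspace{0.5cm}

\textit{Is a compact hypersurface in $\mathbb{S}^{m+1}$ with constant scalar curvature $s\in(m(m-2),m(m-1))$ and satisfying \eqref{eq:pinching} a product $\mathbb{S}^1(\sqrt{1-c^2})\times\mathbb{S}^{m-1}(c)$?}

\vspace{0.5cm}

The lowest dimension also remains to be understood.

\vspace{0.5cm}

\textit{Does Problem \ref{pb} have an affirmative answer for hypersurfaces in $\mathbb{S}^4$?}

\begin{thebibliography}{99}

\bibitem{An} S. B. Angenent, \textit{Shrinking doughnuts}, Nonlinear Diffusion Equations and Their Equilibrium States 3, Birkh\"auser, Boston, 1992, 21--38.

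\bibitem{CS} A. Carlotto and M. B. Schulz, \textit{Minimal hypertori in the four-dimensional round sphere}, Ars Inven. Anal. (2023).

\bibitem{CR} T. E. Cecil and P. J. Ryan, \textit{Geometry of Hypersurfaces}, Springer, New York, 2015.

\bibitem{C1} Q.-M. Cheng, \textit{Hypersurfaces in a unit sphere $S^{n+1}(1)$ with constant scalar curvature}, J. London Math. Soc. (2) 64 (2001), 755--768.

\bibitem{C2} Q.-M. Cheng, \textit{Compact hypersurfaces in a unit sphere with infinite fundamental group}, Pacific J. Math. 212 (2003), 49--56.

\bibitem{CSS} Q.-M. Cheng, S. Shu, and Y. J. Suh, \textit{Compact hypersurfaces in a unit sphere}, Proc. Roy. Soc. Edinburgh Sect. A 135 (2005), 1129--1137.

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, \textit{Hypersurfaces with constant scalar curvature}, Math. Ann. 225 (1977), 195--204.

\bibitem{CdCK} S. S. Chern, M. do Carmo, and S. Kobayashi, \textit{Minimal submanifolds of a sphere with second fundamental form of constant length}, Functional Analysis and Related Fields, Springer, New York, 1970, 59--75.

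\bibitem{HL} W.-Y. Hsiang and H. B. Lawson, \textit{Minimal submanifolds of low cohomogeneity}, J. Differential Geom. 5 (1971), 1--38.

\bibitem{La} H. B. Lawson, \textit{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. (2) 89 (1969), 187--197.

\bibitem{Le} M. L. Leite, \textit{Rotational hypersurfaces of space forms with constant scalar curvature}, Manuscripta Math. 67 (1990), 285--304.

\bibitem{Li} H. Li, \textit{Hypersurfaces with constant scalar curvature in space forms}, Math. Ann. 305 (1996), 665--672.

\bibitem{N} K. Nomizu, \textit{Some results in E. Cartan's theory of isoparametric families of hypersurfaces}, Bull. Amer. Math. Soc. 79 (1973), 1184--1188.

\bibitem{SY} R. Schoen and S.-T. Yau, \textit{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. (2) 110 (1979), 127--142.

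\bibitem{JS} J. Simons, \textit{Minimal varieties in Riemannian manifolds}, Ann. of Math. (2) 88 (1968), 62--105.

\bibitem{W} T. Wa\.zewski, \textit{Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires}, Ann. Soc. Polon. Math. 20 (1947), 279--313.

\end{thebibliography}

\end{document}
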